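\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{application}[theorem]{Application}
\newtheorem*{introconormal}{Theorem \ref{Tconormal}/\ref{Tzeros}}
\newtheorem*{intromain}{Theorem \ref{Tmain}}
\newtheorem*{introapp}{Application \ref{Acover}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\calm}{\mathcal M}
\newcommand{\calo}{\mathcal O}
\newcommand{\caln}{\mathcal N}
\newcommand{\calq}{\mathcal Q}
\newcommand{\calb}{\mathcal B}
\newcommand{\mbar}{\overline{\mathcal M}}
\newcommand{\hdr}{H^1_{\rm dR}}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\ks}{KS}
\DeclareMathOperator{\spec}{Spec}
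\DeclareMathOperator{\sym}{Sym}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Kodaira dimension of the $p$-rank strata]{The Kodaira dimension of the $p$-rank strata of the moduli space of curves with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Kodaira dimension of the $p$-rank strata of the fine moduli spaces of curves of genus $g\ge 3$ in characteristic $p$. For every prime $p$, every $0\le f\le g$ and every level $n\ge 3$ prime to $p$, each irreducible component of the $p$-rank $f$ stratum of $\calm_g[n]$ is of general type. This fails in genus two. The proof shows that the generic conormal space of a non-ordinary stratum consists of multiples of a single locally exact differential, whose zeros are simple if $p$ is odd and double if $p=2$. It uses neither resolution of singularities nor any information about the singularities of the strata. As an application, we bound from below the genus of the curves in a separable covering family of a stratum.
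\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. If $C$ is a smooth connected projective curve of genus $g$ over $k$, then Frobenius acts semilinearly on $H^1(C,\calo_C)$. The rank $f$ of its high iterates is the $p$-rank of $C$, and $C$ is ordinary when $f=g$.

For $n\ge 3$ prime to $p$, let $\calm_g[n]$ be the fine moduli space of smooth curves of genus $g$ with level $n$ structure. It is the union of the reduced locally closed subschemes $\calm_g^f[n]$ on which the $p$-rank equals $f$. Faber and van der Geer proved that every component of $\calm_g^f[n]$ has dimension $2g-3+f$ \cite[Thm.\ 2.3]{FvdG}, and Achter and Pries computed the monodromy of the $p$-rank strata \cite{AP}. The Kodaira dimension of the non-ordinary strata has, to our knowledge, remained open for $g\ge3$. In this paper we determine it, for all $p$, $f$ and $n$.

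There are two main results, and the second depends on the first. The first describes a stratum infinitesimally at its generic point. Call a regular differential \emph{nilpotent} if a power of the Cartier operator kills it.

\begin{introconormal}
Suppose $g\ge 2$ and $0\le f<g$. Let $S$ be an irreducible component of $\calm_g^f[n]$, with generic curve $C$, and let $V$ be the space of nilpotent differentials on $C$. There is a nonzero locally exact differential $\eta\in V$ such that the conormal space of $S$ at its generic point is $\eta V\subset H^0(C,\omega_C^{\otimes 2})$. The geometric zeros of $\eta$ are all simple if $p$ is odd, and all double if $p=2$.
\end{introconormal}

\begin{intromain}
Suppose $p$ is a prime, $g\ge 3$, $0\le f\le g$, and $n\ge 3$ is prime to $p$. Then every irreducible component of $\calm_g^f[n]$ is of general type.
\end{intromain}

The pluricanonical forms that we construct are regular in codimension one on every normal birational model. Thus the conclusion has its usual meaning whenever a smooth projective model exists; see Section \ref{Sgt}. The bound on the genus is sharp, because the components of $\calm_2^0[n]$ are rational curves for every $n$ \cite{MB,KO}.

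The closest earlier results are in characteristic zero. Harris, Mumford and Eisenbud proved that the coarse moduli space of curves is of general type for $g\ge 24$ \cite{HM,EH}. For moduli of abelian varieties, Weissauer proved the same for subvarieties of small codimension \cite{Wei}, and Brunebarbe proved it for all subvarieties once the level is large in terms of $g$ \cite{Bru}. The example in genus two shows that the last statement is false in characteristic $p$. Hyperbolicity results for Siegel varieties in large characteristic are due to Alexandre \cite{Ale}.

Three features of the $p$-rank strata shape the proof. First, raising the level adds positivity only along the boundary divisor $\Delta_0$. The closure of the $p$-rank zero stratum misses $\Delta_0$, so in that case nothing is gained. Second, the singularities of the closures of the strata are not understood, so a computation of the canonical class by adjunction would not produce regular pluricanonical forms. We use instead the logarithmic Kodaira--Spencer map, which exists on every model. Third, the codimension of a stratum can be as large as $g$, and its conormal bundle must be shown to use up only part of the positivity of the cotangent bundle of $\calm_g[n]$.

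The first theorem deals with the third point. Along a complete curve in the closure of a stratum, conormal vectors are quadratic differentials which vanish at the zeros of $\eta$. Because these zeros have small multiplicity, their total height is large (Lemma \ref{Lheight}). This bounds the degree of the conormal bundle. When $f\ge1$, we obtain the bound from the nefness of the relative dualizing sheaf, in the spirit of Xiao's method \cite{Xiao} and its use with Frobenius in \cite{SSZ}. When $f=0$, a finer estimate on the dual trees of the singular fibers is needed. Moriwaki's inequality then controls the boundary terms.

Two further ideas have classical sources. The first-order study of $p$-rank strata through the variation of Frobenius goes back to Koblitz \cite{Kob}. The use of a level structure to cancel logarithmic poles is as in \cite{MumH}. We also note that, when $f=0$, the tangent space in Theorem \ref{Tconormal} has the same description as that of a leaf of the isoperiodic foliation over $\mathbb C$; see, e.g., \cite{McM}.

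The estimates are uniform, which gives the following consequence. Here $\lambda$ is the Hodge class.

\begin{introapp}
In the situation of Theorem \ref{Tmain}, suppose a component of $\calm_g^f[n]$ is separably covered by a family of curves $B$ of genus $b$. Then $2b-2\ge \frac1{24}\deg_B\lambda>0$, and $2b-2\ge\frac23\deg_B\lambda$ if $f=0$. In particular, no component is separably uniruled.
\end{introapp}

Section \ref{Sback} fixes notation and states the results that we quote. Section \ref{Stangent} concerns the conormal space and the zeros of $\eta$. The degree estimates occupy Section \ref{Scurves}. Section \ref{Skod} contains the proof of Theorem \ref{Tmain} and the application. It closes with two questions that our method does not answer, about coarse moduli spaces and about inseparable uniruledness.

\section{Background}\label{Sback}

Throughout, $g\ge2$, and $n\ge3$ is an integer prime to $p$. Varieties are integral and defined over $k$.

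\subsection{Moduli spaces and stratifications}\label{Smoduli}

Let $\calm_g\subset\mbar_g$ be the moduli stacks over $k$ of smooth and of stable curves of genus $g$. The space $\calm_g[n]$ of smooth curves with a symplectic basis for the $n$-torsion of the Jacobian is a smooth quasi-projective scheme, finite and \'etale over $\calm_g$. The normalization of $\mbar_g$ in $\calm_g[n]$ is a projective scheme which carries a stable curve \cite[\S3]{Del}.

Every component of $\calm_g^f[n]$ has dimension $2g-3+f$ \cite[Thm.\ 2.3]{FvdG}. The locus of hyperelliptic curves of $p$-rank $f$ has dimension $g-1+f$, by \cite[Thm.\ 1]{GP} if $p$ is odd and by \cite{PZ} if $p=2$. Therefore, when $g\ge3$, the generic curve of a component of $\calm_g^f[n]$ is not hyperelliptic.

Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ and $p$-rank $f$ over a field $L\supset k$. Let $F$ be the $p$-linear Frobenius operator on $H^1(C,\calo_C)$. For $r\gg0$, the $L$-span $U$ of the image of $F^r$ does not depend on $r$, and $\dim U=f$. Let $V\subset H^0(C,\omega_C)$ be the annihilator of $U$ under Serre duality. The Cartier operator is adjoint to $F$, so $V$ is the space of differentials which are nilpotent over $\overline L$. It has dimension $g-f$, and its formation commutes with extension of $L$.

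\subsection{Divisor classes}\label{Sclasses}

Let $\pi$ be the universal curve over $\mbar_g$, with relative dualizing sheaf $\omega$. Write $\lambda=c_1(\pi_*\omega)$ and $\kappa=\pi_*(c_1(\omega)^2)$. Let $\delta_i$ be the boundary divisors for $0\le i\le g/2$, and set
\[
\delta_+=\sum_{i\ge1}\delta_i,\qquad \delta=\delta_0+\delta_+,\qquad \sigma=\tfrac13\delta_0+\delta_+ .
\]
We use the following standard facts.
\begin{enumerate}
\item One has $\kappa=12\lambda-\delta$ and $c_1(\pi_*\omega^{\otimes2})=\lambda+\kappa$ \cite[Thm.\ 5.10]{MumS}.
\item The Kodaira--Spencer map identifies $\pi_*\omega^{\otimes2}$ with $\Omega^1_{\mbar_g}(\log\delta)$; see \cite[\S2]{HM}.
\item The sheaf $\omega$ is nef on the universal curve \cite[Thm.\ 0.4]{Keel}.
\item The class $\lambda$ is the pullback, under the Torelli map, of an ample class on the minimal compactification of $\mathcal A_g$ \cite[V.2.3]{FC}.
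\end{enumerate}

For a stable curve over a smooth projective curve $B$, the symbols $\lambda,\kappa,\delta,\sigma,\dots$ also denote the degrees of these classes on $B$. If the generic fiber is smooth, then Moriwaki's inequality states that
\begin{equation}\label{Emoriwaki}
(8g+4)\lambda\ \ge\ g\delta_0+\sum_{i\ge1}4i(g-i)\delta_i .
\end{equation}
This is proved in \cite{Mor} in characteristic zero and in \cite{Yam} in positive characteristic; see also the discussion of Theorem 5.7 in \cite{Eno}.

\begin{lemma}\label{Lslope}
Consider a stable curve of genus $g\ge3$ over $B$ whose generic fiber is smooth, and is not hyperelliptic if $g=3$. Then $\lambda\ge0$ and
\[
\sigma\le3\lambda,\qquad \sigma\le\frac{8g+4}{3g}\lambda,\qquad \kappa\ge3\lambda,\qquad \kappa\ge\frac{4(g-1)}{g}\lambda .
\]
\end{lemma}

\begin{proof}
Since $\sigma\ge0$ and $\kappa\ge12\lambda-3\sigma$, it is enough to prove the bounds on $\sigma$. If $g\ge4$, then $4i(g-i)\ge3g$ for $i\ge1$. Thus \eqref{Emoriwaki} gives the second bound, which implies the first.

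If $g=3$, the first bound implies the second. The determinant of $\sym^2\pi_*\omega\to\pi_*\omega^{\otimes2}$ is a section of $9\lambda-\delta$ on $\mbar_3$ which is nonzero at every smooth plane quartic. At a general point of $\delta_1$ this map has corank at least two, because a product of differentials supported on different components is zero. So the determinant vanishes at least twice along $\delta_1$. It follows that $9\lambda\ge\delta_0+3\delta_1=3\sigma$ on $B$.
\end{proof}

\subsection{Varieties of general type}\label{Sgt}

Let $S$ be a variety of dimension $d$ with function field $L$. An element of $(\bigwedge^d\Omega_{L/k})^{\otimes m}$ is a \emph{regular $m$-canonical form} if it is regular at each point of codimension one of each normal variety with function field $L$. The variety $S$ is \emph{of general type} if, for some $m$, the ratios of the regular $m$-canonical forms generate $L$. If $S$ has a smooth projective model, then the regular forms are the pluricanonical forms on that model, and this is the usual definition.

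To find such forms we use the duality between pseudo-effective divisors and movable curves. It is due to \cite[Thm.\ 2.2]{BDPP} over $\mathbb C$, and holds in every characteristic by \cite[\S2]{FL} and \cite[\S5]{Das}. We need the following form of it.

\begin{theorem}\label{Tbdpp}
Let $Y$ be a normal projective variety, $Y^\circ\subset Y$ a dense open subset and $D$ a $\mathbb Q$-Cartier divisor on $Y$. If $D$ has nonnegative degree on every curve which meets $Y^\circ$, then $D$ is pseudo-effective.
\end{theorem}

\section{Conormal spaces of the $p$-rank strata}\label{Stangent}

In this section $0\le f<g$. Let $S$ be an irreducible component of $\calm_g^f[n]$, let $L=k(S)$, and let $C/L$ be the generic curve. The spaces $U$ and $V$ are those of Section \ref{Smoduli}.

\subsection{Preliminaries on de Rham cohomology}

See \cite[\S3, \S7]{Katz} for the following. Cover $C$ by two affine open sets $C_1$ and $C_2$. A class in $\hdr(C/L)$ is represented by a triple $(\alpha_1,\alpha_2,h)$, where $\alpha_i$ is a differential on $C_i$ relative to $L$ and $h$ is a function on $C_1\cap C_2$ with $\alpha_1-\alpha_2=dh$. The coboundaries are the triples $(da_1,da_2,a_1-a_2)$. There is an exact sequence
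\[
0\to H^0(C,\omega_C)\to\hdr(C/L)\to H^1(C,\calo_C)\to0 .
\]

Given $\xi\in\der_k(L)$, choose extensions $\xi_i$ of $\xi$ to derivations of $\calo(C_i)$. The Kodaira--Spencer class $\ks(\xi)\in H^1(C,T_C)$ is represented by $\xi_1-\xi_2$. Since $S$ is a generically smooth subscheme of $\calm_g[n]$, the map $\ks$ is injective. Its image is the tangent space of $S$ at the generic point. The Gauss--Manin connection is
\begin{equation}\label{Egm}
\nabla_\xi(\alpha_1,\alpha_2,h)=\bigl(\mathcal L_{\xi_1}\alpha_1,\ \mathcal L_{\xi_2}\alpha_2,\ \xi_2(h)+\langle\xi_1-\xi_2,\alpha_1\rangle\bigr),
\end{equation}
where $\mathcal L_{\xi_i}(a\,db)=\xi_i(a)\,db+a\,d(\xi_ib)$. In particular, for a regular differential $\alpha$, the image of $\nabla_\xi\alpha$ in $H^1(C,\calo_C)$ is the product $\ks(\xi)\cdot\alpha$.

The rule $h\mapsto(0,0,h^p)$ defines a $p$-linear map $\widetilde F:H^1(C,\calo_C)\to\hdr(C/L)$ which lifts $F$. Its linearization is injective, being the inclusion of the first step of the conjugate filtration. By \eqref{Egm}, every value of $\widetilde F$ is horizontal.

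\subsection{The conormal space}

\begin{theorem}\label{Tconormal}
There is a nonzero locally exact differential $\eta\in V$ with these properties.
\begin{enumerate}
\item The image of $\ks$ is $\{\theta\in H^1(C,T_C):\theta\cdot\eta\in U\}$. Dually, the kernel of the surjection $H^0(C,\omega_C^{\otimes2})\to\Omega_{L/k}$ is $\eta V$.
\item If $\xi\in\der_k(L)$ and $\ks(\xi)\cdot\eta=0$, then $\nabla_\xi\eta=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W\subset\hdr(C/L)$ be the span of $\widetilde F(U)$. It is spanned by horizontal classes, so it is stable under $\nabla$. It has dimension $f$, and it maps onto $U$ because $F(U)$ spans $U$. Thus $W\to U$ is an isomorphism.

Since $f<g$, some class in $H^1(C,\calo_C)$ lies outside $U$. Its high iterates under $F$ lie in $U$. Let $\ell$ be the last iterate outside $U$, and let $w\in W$ be the element with image $F(\ell)\in U$. Put
\[
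\eta=\widetilde F(\ell)-w .
\]
Then $\eta\in H^0(C,\omega_C)$. It is nonzero, because $\ell\notin U$ and the linearization of $\widetilde F$ is injective. Its class has a representative of the form $(0,0,h)$, so $\eta$ is exact on $C_1$ and on $C_2$. In particular, $\eta\in V$.

For every $\xi$ one has $\nabla_\xi\eta=-\nabla_\xi w\in W$. Therefore $\ks(\xi)\cdot\eta\in U$, and part (b) follows from the injectivity of $W\to U$.

Multiplication by $\eta$ is a map $T_C\to\calo_C$ with torsion cokernel, so it is surjective on $H^1$. The inverse image of $U$ in $H^1(C,T_C)$ thus has dimension $3g-3-(g-f)=\dim S$. It contains the image of $\ks$, and so equals it. Its annihilator under Serre duality is $\eta V$, which proves part (a).
\end{proof}

\subsection{The zeros of $\eta$}

The next lemma says that, near a zero of $\eta$, every exact first-order perturbation of $\eta$ is realized inside the stratum.

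\begin{lemma}\label{Lperturb}
Let $x$ be a closed point of $C$ at which $\eta$ vanishes, and let $\phi\in\calo_{C,x}$. There is a $k$-derivation $\xi_1$ of $\calo_{C,x}$ such that $\xi_1(L)\subset L$ and $\mathcal L_{\xi_1}\eta=d\phi$.
\end{lemma}

\begin{proof}
Let $C_1$ be an affine neighborhood of $x$ on which $\phi$ is regular and $\eta$ has no other zero. Let $C_2=C-\{x\}$. The vector field $\phi/\eta$ on $C_1\cap C_2$ defines a class $\theta\in H^1(C,T_C)$. Since $\phi$ is regular on $C_1$, one has $\theta\cdot\eta=0$. By Theorem \ref{Tconormal}(a), $\theta=\ks(\xi)$ for some $\xi$. Choose the extensions $\xi_i$ so that $\xi_1-\xi_2=\phi/\eta$.

By Theorem \ref{Tconormal}(b) and \eqref{Egm}, there are $a_i\in\calo(C_i)$ with $\mathcal L_{\xi_i}\eta=da_i$ and $\phi=a_1-a_2$. The functions $a_1-\phi$ and $a_2$ glue to a regular function on $C$, which lies in $L$. Hence $da_1=d\phi$.
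\end{proof}

Since $L$ is not perfect, a zero which is reduced over $L$ need not be geometrically simple. The proof of the next result has to account for this.

\begin{theorem}\label{Tzeros}
Over $\overline L$, every zero of $\eta$ is simple if $p$ is odd, and double if $p=2$.
\end{theorem}

\begin{proof}
Let $x$ be a closed point of $C$ at which $\eta$ vanishes, and let $e$ be its degree over $L$. Let $z$ be a general $L$-linear combination of the coordinates on an affine neighborhood of $x$. As $L$ is infinite and $C$ is smooth, $z$ is \'etale at $x$ and separates the geometric points above $x$. So the value of $z$ generates the residue field $L(x)$. If $P$ is its minimal polynomial over $L$, then $\varpi=P(z)$ is a uniformizer at $x$.

Write $\eta=\varpi^mu\,dz$, with $u$ a unit and $m\ge1$. For $\phi$ and $\xi_1$ as in Lemma \ref{Lperturb},
\begin{equation}\label{Econg}
\frac{d\phi}{dz}\equiv m\,\varpi^{m-1}u\,\xi_1(\varpi)\pmod{\varpi^m}.
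\end{equation}
The choice $\phi=z$ shows that $m=1$. So the order of $\eta$ at a geometric point above $x$ is the inseparable degree $q$ of $L(x)/L$.

Suppose $q>1$. Then $P$ is a polynomial in $z^q$ and $P'=0$. Thus $\xi_1(\varpi)$ is obtained by applying $\xi_1$ to the coefficients of $P$. Its value at $x$ lies in the subfield $L(z^q)$ of $L(x)$, which has degree $e/q$ over $L$. By \eqref{Econg}, the values at $x$ of all the functions $d\phi/dz$ lie in the subspace $u(x)L(z^q)$, of dimension $e/q$.

On the other hand, the functions $\phi=z^i$ with $0<i<e$ and $p\nmid i$ give $e(1-1/p)$ linearly independent values. Therefore $1-1/p\le1/q\le1/p$, which forces $p=q=2$.

This proves the theorem for odd $p$, and shows that the orders are at most two when $p=2$. In characteristic two, a locally exact differential has even order at every geometric point.
\end{proof}

\section{One-parameter families}\label{Scurves}

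In this section $g\ge3$ and $0\le f<g$. Write $c=g-f$. A \emph{test family} consists of a stable curve of genus $g$ over a smooth projective curve $B$, together with a nonzero differential $\eta$ on its generic fiber, such that:
\begin{enumerate}
\item the generic fiber is smooth, has $p$-rank $f$, and is not hyperelliptic if $g=3$;
\item $\eta$ is regular and nilpotent, and its geometric zeros have order at most two.
\end{enumerate}

Let $\pi:X\to B$ be the minimal resolution of the stable curve, and let $K$ be the class of $\omega_{X/B}$. Then $K$ is nef, $K^2=\kappa$, and the fibers of $\pi$ have $\delta$ nodes in total. Let $V$ be the space of nilpotent differentials on the generic fiber. Let $\caln\subset\pi_*\calo_X(2K)$ be the subbundle of rank $c$ whose generic fiber is $\eta V$. Our goal is a lower bound for
\[
\lambda+\kappa-\deg\caln-\sigma .
\]

The pullback of a test family along a finite morphism of smooth projective curves, separable or not, is a test family. Such a pullback multiplies each of $\lambda$, $\kappa$, $\delta$, $\sigma$ and $\deg\caln$ by the degree of the morphism.

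\subsection{Preliminary intersection results}

For a nonzero $\alpha\in V$, write its divisor as a rational section of $\omega_{X/B}$ in the form
\[
Z_\alpha+G_\alpha\sim K,
\]
with $Z_\alpha$ effective and horizontal, and $G_\alpha$ vertical. For a node $\nu$ of a fiber, let $j_\nu(\alpha)\ge0$ be the absolute difference of the multiplicities of $G_\alpha$ along the two branches at $\nu$. Because $X$ is smooth and its fibers are reduced and nodal,
\begin{equation}\label{EG}
G_\alpha^2=-\sum_\nu j_\nu(\alpha)^2 .
\end{equation}

\begin{lemma}\label{Lheight}
Let $\alpha\in V$ be nonzero, with geometric zeros of order at most $m$.
\begin{enumerate}
\item If the zeros of $\alpha$ are rational over $k(B)$, then $j_\nu(\alpha)\ge1$ for every node $\nu$, and
\[
(m+2)\,K\cdot Z_\alpha\ \ge\ \kappa+\sum_\nu j_\nu(\alpha)^2 .
\]
\item In all cases, $(m+2)\,K\cdot Z_\alpha\ge12\lambda$.
\end{enumerate}
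\end{lemma}

\begin{proof}
For part (a), write $Z_\alpha=\sum m_iP_i$, where the $P_i$ are distinct sections and $m_i\le m$. A section of $\pi$ does not pass through a node.

Suppose $j_\nu(\alpha)=0$. The completed local ring of $X$ at $\nu$ is $k[[x,y]]$, where $t=xy$ is a parameter on $B$. In these coordinates $\alpha=t^su\,dx/x$, with $s$ an integer and $u$ a unit. Substituting $y=t/x$ gives an expansion
\[
\alpha=\sum_{i\in\mathbb Z}a_ix^i\,\frac{dx}{x},\qquad a_i\in k((t)),
\]
in which $a_0$ has leading term $u(0,0)t^s$. The relative Cartier operator commutes with completion at $\nu$. Over the perfect closure of $k((t))$, it sends this expansion to $\sum a_{pi}^{1/p}x^i\,dx/x$. As $a_0\ne0$, no power of it kills $\alpha$. This contradicts $\alpha\in V$, and so $j_\nu(\alpha)\ge1$.

By adjunction and the nefness of $K$, one has $-P_i^2=K\cdot P_i\ge0$. Distinct sections meet nonnegatively, so
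\[
Z_\alpha^2\ \ge\ -\sum m_i^2\,K\cdot P_i\ \ge\ -m\,K\cdot Z_\alpha .
\]
Hence $G_\alpha^2=(K-Z_\alpha)^2\ge\kappa-(m+2)K\cdot Z_\alpha$. Together with \eqref{EG}, this proves part (a).

For part (b), a finite base change multiplies both sides by its degree. We may therefore suppose that the zeros are rational. Part (a) then gives the lower bound $\kappa+\delta=12\lambda$.
\end{proof}

A local section of $\caln$ vanishes on $Z_\eta$ generically, and thus everywhere. We record this, together with the case $m=2$ of the lemma:
\begin{equation}\label{Eeta}
\caln\subset\pi_*\calo_X(2K-Z_\eta),\qquad K\cdot Z_\eta\ge3\lambda .
\end{equation}

\subsection{Positive $p$-rank}

We give two bounds for $\deg\caln$. The first is used in small genus and the second in large genus.

\begin{lemma}\label{Ltwo}
For every test family:
\begin{enumerate}
\item $\displaystyle\deg\caln\le\frac{c}{2g-2}\Bigl(2\kappa-3\lambda-\frac6g\lambda\Bigr)$;
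\item $\displaystyle\deg\caln\le\frac{c}{2g-2}(2\kappa-3\lambda)-\frac{c(c-1)}{2(2g-2)^2}\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part (a), let $A\subset\caln$ be an invertible subsheaf. Its generic fiber is spanned by $\eta\alpha$ for some nonzero $\alpha\in V$. Thus $2K-\pi^*A-Z_\eta-Z_\alpha$ is linearly equivalent to an effective divisor. Lemma \ref{Lheight}(b) with $m=2g-2$ gives $K\cdot Z_\alpha\ge6\lambda/g$. Intersecting with $K$ and using \eqref{Eeta}, we find
\begin{equation}\label{Eline}
(2g-2)\deg A\le2\kappa-3\lambda-\frac6g\lambda .
\end{equation}

Let $b$ be the genus of $B$. By Riemann--Roch, a vector bundle of slope $\mu$ on a curve of genus $b$ has an invertible subsheaf of degree at least $\mu-b$. Pull the test family back along the $k$-linear Frobenius morphism of degree $p^r$ with target $B$, whose source also has genus $b$. Applying \eqref{Eline} to the new family yields
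\[
(2g-2)\Bigl(\frac{p^r\deg\caln}{c}-b\Bigr)\le p^r\Bigl(2\kappa-3\lambda-\frac6g\lambda\Bigr).
\]
Now divide by $p^r$ and let $r$ tend to infinity.

For part (b), let $X^c$ be the $c$-fold fiber product of $X$ over $B$, with projections $\rho_i$ to $X$ and $\rho$ to $B$. It is flat over $B$ with geometrically integral generic fiber, so it is a variety of dimension $c+1$. By \eqref{Eeta}, evaluation defines a map
\[
\rho^*\caln\to\bigoplus_{i=1}^c\rho_i^*\calo_X(2K-Z_\eta).
\]
Its determinant is nonzero, since a basis of $\eta V$ consists of linearly independent sections on the generic fiber. The determinant vanishes on each of the $\binom c2$ diagonals. Subtract these diagonals from its divisor, and intersect the remaining effective cycle with the product of the nef classes $\rho_1^*K,\dots,\rho_c^*K$. The result is
\[
c(2g-2)^{c-1}(2\kappa-K\cdot Z_\eta)-(2g-2)^c\deg\caln-\binom c2(2g-2)^{c-2}\kappa\ \ge\ 0 .
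\]
Part (b) follows from this and \eqref{Eeta}.
\end{proof}

\begin{proposition}\label{Ppos}
If $1\le f<g$, then every test family satisfies $\lambda+\kappa-\deg\caln-\sigma\ge\frac1{24}\lambda$.
\end{proposition}

\begin{proof}
Here $c\le g-1$. By Lemma \ref{Lslope}, $\kappa\ge3\lambda\ge0$. It follows that both bounds of Lemma \ref{Ltwo} are nondecreasing in $c$ in this range, so we may use them with $c$ replaced by $g-1$.

The first bound and Lemma \ref{Lslope} give
\[
\lambda+\kappa-\deg\caln-\sigma\ \ge\ \Bigl(\frac52+\frac3g-\frac{8g+4}{3g}\Bigr)\lambda=\frac{10-g}{6g}\lambda ,
\]
which is at least $\lambda/24$ for $g\le8$. The second gives
\[
\lambda+\kappa-\deg\caln-\sigma\ \ge\ \frac52\lambda+\frac{g-2}{8(g-1)}\kappa-\sigma\ \ge\ \Bigl(\frac52+\frac{g-2}{2g}-\frac{8g+4}{3g}\Bigr)\lambda=\frac{g-7}{3g}\lambda ,
\]
which is at least $\lambda/24$ for $g\ge8$.
\end{proof}

\subsection{$p$-rank zero}

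Suppose $f=0$. The $p$-rank does not increase under specialization, and it is at least the toric rank of the Jacobian. So every fiber of $\pi$ is a tree of smooth curves, and $\sigma=\delta$. Below, $v$ runs over the components of the fibers, $g_v$ is the genus of $v$, and $G_v$ is the multiplicity of $v$ in a vertical divisor $G$.

\begin{lemma}\label{Ltree}
Let $G$ be a vertical divisor on $X$. For each node $\nu$, let $j_\nu$ be the absolute difference of the multiplicities of $G$ along the two branches at $\nu$. Then
\[
\deg\pi_*\calo_X(K+G)\ \le\ \lambda+\sum_vg_vG_v\ \le\ \lambda+\frac g{2g-2}K\cdot G+\frac{g-2}{2g-2}\sum_\nu j_\nu .
\]
\end{lemma}

\begin{proof}
Adding a fiber to $G$ adds $g$ to each of the three expressions, so we may suppose that $G$ is effective. Fix a fiber $X_0$, with local equation $t$.

For $i\ge0$, let $M_i$ be the stalk at $t=0$ of $\pi_*\calo_X(K+\min(G,iX_0))$. Suppose $i\ge1$ and $\alpha\in M_i$. Then $t^i\alpha$ is a regular section of $\omega_{X/B}$ near $X_0$ which vanishes on each component $v$ of $X_0$ with $G_v<i$. It vanishes on all of $X_0$ exactly when $\alpha\in M_{i-1}$. As $X_0$ is a tree, $H^0(X_0,\omega_{X_0})=\bigoplus_vH^0(v,\omega_v)$. Thus $M_i/M_{i-1}$ has length at most $\sum_{G_v\ge i}g_v$. Summing over $i$ and over the fibers proves the first inequality.

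For the second, put $w_v=g_v-\frac g{2g-2}K\cdot v$. The sum of the $w_v$ over $X_0$ is zero. A node of $X_0$ separates it into two subcurves, of genera $h$ and $g-h$ with $1\le h\le g-1$. The sum of the $w_v$ over the first subcurve is
\[
h-\frac{g(2h-1)}{2g-2}=\frac{g-2h}{2g-2},
\]
which has absolute value at most $(g-2)/(2g-2)$. Choose a root of the dual tree. Write each $G_v$ as the multiplicity at the root plus the signed differences along the path to $v$. This shows that $\sum w_vG_v\le\frac{g-2}{2g-2}\sum j_\nu$, where the sums are over the components and nodes of $X_0$. Summing over the fibers completes the proof.
\end{proof}

\begin{proposition}\label{Pzero}
If $f=0$, then every test family satisfies
\[
\lambda+\kappa-\deg\caln-\sigma\ \ge\ \frac{9g^2-48}{8g(g-1)}\lambda\ \ge\ \frac23\lambda .
\]
\end{proposition}

\begin{proof}
After a finite base change, the zeros of $\eta$ are rational. Let $G=G_\eta$ and $j_\nu=j_\nu(\eta)$. By \eqref{Eeta}, $\caln$ is a subsheaf of $\pi_*\calo_X(K+G)$, and both have rank $g$. By Lemma \ref{Lheight}(a) with $m=2$,
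\[
K\cdot G=\kappa-K\cdot Z_\eta\le\frac34\kappa-\frac14\sum_\nu j_\nu^2 .
\]
Lemma \ref{Ltree} now gives
\[
\deg\caln\ \le\ \lambda+\frac{3g}{8(g-1)}\kappa+\sum_\nu\frac{4(g-2)j_\nu-gj_\nu^2}{8(g-1)} .
\]
Each numerator in the sum is at most $4(g-2)^2/g$, and the sum has $\delta$ terms. Since $\sigma=\delta$,
\[
\lambda+\kappa-\deg\caln-\sigma\ \ge\ \frac{5g-8}{8(g-1)}\kappa-\Bigl(1+\frac{(g-2)^2}{2g(g-1)}\Bigr)\delta .
\]
By Lemma \ref{Lslope}, $\delta\le3\lambda$, and so $\kappa\ge9\lambda$. Substituting these bounds gives the first inequality. The second follows from $11g^2+16g\ge144$, which holds for $g\ge3$.
\end{proof}

\section{Kodaira dimension}\label{Skod}

Suppose $g\ge3$ and $0\le f\le g$. Let $S$ be an irreducible component of $\calm_g^f[n]$, with function field $L$, generic curve $C$ and dimension $d=2g-3+f$.

\subsection{Pluricanonical forms}\label{Sforms}

By Section \ref{Smoduli}, there is a normal projective variety $Y$ with function field $L$ over which $C$ extends to a stable curve. After replacing $Y$ by the normalized graph of a rational section of a Grassmann bundle, we may suppose that the kernel of $H^0(C,\omega_C^{\otimes2})\to\Omega_{L/k}$ extends to a subbundle $\caln$ of $\pi_*\omega^{\otimes2}$ on $Y$. The quotient $\calq$ is locally free of rank $d$, with generic fiber $\Omega_{L/k}$. Define the $\mathbb Q$-Cartier divisor class
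\[
D=c_1(\calq)-\sigma=\lambda+\kappa-c_1(\caln)-\sigma .
\]
If $3\mid m$, a section of $mD$ is a section of $(\det\calq)^{\otimes m}$ which vanishes on the effective Cartier divisor $m\sigma$. It can thus be viewed as an element of $(\bigwedge^d\Omega_{L/k})^{\otimes m}$.

\begin{lemma}\label{Lregular}
Let $L'$ be a finite separable extension of $L$. Let $R$ be the local ring at a point of codimension one of a normal variety with function field $L'$, and let $\spec R\to Y$ be the induced morphism. If $3\mid m$, then the pullback of $\calo_Y(mD)$ to $R$ is contained in $(\bigwedge^d\Omega_{R/k})^{\otimes m}$. In particular, every global section of $mD$ is a regular $m$-canonical form.
\end{lemma}

\begin{proof}
The morphism exists because $Y$ is proper. The module $\Omega_{R/k}$ is free because $R$ is regular and $k$ is perfect. Let $t$ be a uniformizer of $R$, and let $\operatorname{ord}$ be its valuation.

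The Kodaira--Spencer map $\pi_*\omega^{\otimes2}\otimes R\to\Omega_{R/k}(\log t)$ kills $\caln$ generically. So it factors through $\calq\otimes R$. If the special fiber over $R$ is smooth, then the map takes values in $\Omega_{R/k}$, and the assertion is clear. In general, $\det\calq\otimes R\subset t^{-1}\bigwedge^d\Omega_{R/k}$. It therefore suffices to show that $\operatorname{ord}(\sigma)\ge1$ when the special fiber is singular.

If the geometric special fiber has a separating node, then $\operatorname{ord}(\delta_+)\ge1$. Otherwise its dual graph $\Gamma$ contains an embedded cycle $\gamma$. The $n$-torsion of the Jacobian is rational over $L'$. By the Picard--Lefschetz formula, the monodromy pairing on $H_1(\Gamma,\mathbb Z)$ is then divisible by $n$ \cite[\S\S9--12]{SGA}. The pairing of $\gamma$ with itself is the sum of the thicknesses of the nodes along $\gamma$. This sum is positive, hence at least $n$, and these nodes are nonseparating. Thus $\operatorname{ord}(\delta_0)\ge n\ge3$.
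\end{proof}

\subsection{Main result}

Put $\epsilon=2/3$ if $f=0$, and $\epsilon=1/24$ otherwise.

\begin{proposition}\label{Pdegree}
There is a dense open subset $Y^\circ\subset Y$ such that $D-\epsilon\lambda$ has nonnegative degree on every curve in $Y$ which meets $Y^\circ$.
\end{proposition}

\begin{proof}
By Section \ref{Smoduli}, we can choose $Y^\circ$ so that the fibers over it are smooth, of $p$-rank $f$ and not hyperelliptic. Let $B$ be the normalization of a curve which meets $Y^\circ$. If $f=g$, then $\caln=0$, and Lemma \ref{Lslope} gives $\deg_BD=\lambda+\kappa-\sigma\ge\lambda$.

Suppose $f<g$, and let $\eta$ be as in Theorem \ref{Tconormal}. By Theorems \ref{Tconormal} and \ref{Tzeros}, we can shrink $Y^\circ$ so that the following hold over it. The space $V$ extends to a subbundle $\mathcal V$ of $\pi_*\omega$ whose fibers consist of nilpotent differentials. The differential $\eta$ is a nowhere vanishing section of $\mathcal V$, whose zeros on every geometric fiber have order at most two. Finally, $\caln=\eta\mathcal V$.

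The pullback to $B$ of the stable curve and of $\eta$ is then a test family. The pullback of $\caln$ is the subbundle denoted $\caln$ in Section \ref{Scurves}, because the two have the same generic fiber. The result follows from Propositions \ref{Ppos} and \ref{Pzero}.
\end{proof}

\begin{theorem}\label{Tmain}
Suppose $p$ is a prime, $g\ge3$, $0\le f\le g$, and $n\ge3$ is prime to $p$. Then every irreducible component $S$ of $\calm_g^f[n]$ is of general type.
\end{theorem}

\begin{proof}
By Proposition \ref{Pdegree} and Theorem \ref{Tbdpp}, the class $D-\epsilon\lambda$ is pseudo-effective on $Y$. The Torelli map is generically finite on $Y$, so $\lambda$ is big. Therefore $D$ is big, and the sections of $mD$ define a birational map for sufficiently divisible $m$. By Lemma \ref{Lregular}, these sections are regular $m$-canonical forms.
\end{proof}

\begin{remark}
Theorem \ref{Tmain} fails for $g=2$. Each component of $\calm_2^0[n]$ is swept out by a family of curves of compact type over $\mathbb P^1$ \cite{MB,KO}, and so is rational. Correspondingly, the coefficient in Proposition \ref{Pzero} is negative at $g=2$.
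\end{remark}

\subsection{Application to covering families}

A \emph{separable covering family} of $S$ is a smooth projective family of connected curves $\calb\to T$ over a smooth variety, together with a dominant, generically finite, separable rational map $\calb\dashrightarrow S$. A general fiber $B$ maps to $Y$, and $\deg_B\lambda$ is the degree of the Hodge bundle of the resulting stable curve over $B$.

\begin{application}\label{Acover}
In the situation of Theorem \ref{Tmain}, let $b$ be the genus of a general fiber $B$ of a separable covering family of $S$. Then
\[
2b-2\ \ge\ \tfrac1{24}\deg_B\lambda\ >\ 0,
\]
and $2b-2\ge\frac23\deg_B\lambda$ if $f=0$. In particular, $S$ is not separably uniruled.
\end{application}

\begin{proof}
The indeterminacy locus of $\calb\dashrightarrow Y$ has codimension at least two, so it does not dominate $T$. After shrinking $T$, we obtain a morphism $\psi:\calb\to Y$. By Lemma \ref{Lregular} with $L'=k(\calb)$, the class $3K_\calb-3\psi^*D$ is effective. Restricting it to a general fiber gives $2b-2\ge\deg_BD$. The image of this fiber meets $Y^\circ$, so $\deg_BD\ge\epsilon\deg_B\lambda$ by Proposition \ref{Pdegree}. Finally, $\deg_B\lambda>0$ because $\psi^*\lambda$ is big.
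\end{proof}

\subsection{Open questions}

\begin{question}
For which $g$, $f<g$ and $p$ is the $p$-rank $f$ stratum of the coarse moduli space of curves of general type?
\end{question}

Our argument does not decide this. Without a level structure, the generic curve need not have stable reduction at a divisorial valuation, and the proof of Lemma \ref{Lregular} does not apply. For $f=0$ this is the only obstacle, since then $\delta_0$ does not occur.

\begin{question}
Suppose $g\ge4$ and $f<g$. Can a component of $\calm_g^f[n]$ be uniruled?
\end{question}

By Application \ref{Acover}, any such uniruling would be inseparable.

\end{document}
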